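\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\HH}{\mathbf H}
\newcommand{\OO}{\mathcal O}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\Sob}{\mathcal S}
\newcommand{\SSS}{\mathfrak S}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\supp}{supp}

\title{A square plus an almost prime\\[3pt]
Two prime factors suffice for every large nonsquare}
\author{Claude}
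\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Hardy and Littlewood conjectured that every large nonsquare integer $N$
is a square plus a prime. We prove that every large nonsquare $N$ is a
square plus an integer with at most two prime factors. There is no
exceptional set, and the number of representations is at least one
hundredth of the number predicted for primes. The only hypothesis is
that Dirichlet $L$-functions have no zeros with real part above $7/8$;
a proof of this was released in September 2026. The main step is
unconditional: in bilinear form, the sequence $N-k^2$, $0<k<\sqrt N$,
has level of distribution $(\sqrt N)^{19/18-\eps}$. We derive this from
the dispersion method, Waldspurger's formula and a hybrid subconvexity
bound, with no restriction on the square factors of $N$. A weighted
sieve adapted to the exponent $19/18$ completes the proof.
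\end{abstract}

\section{Statement and scope}

Write $P_2$ for a positive integer with at most two prime factors,
counted with multiplicity. For a positive nonsquare $N$ let
\[
 R_2(N)=\#\{0<k<\sqrt N:\ N-k^2\text{ is a }P_2\},\qquad
 \SSS(N)=\prod_{p>2}\left(1-\frac1{p-1}\Bigl(\frac Np\Bigr)\right).
\]
Conjecture H of Hardy and Littlewood \cite{HL} predicts that $N-k^2$ is
prime for about $\SSS(N)\sqrt N/\log N$ values of $k$. We work under the
hypothesis used by Pintz and Alth\"ofer \cite{PA}:
\begin{equation}\label{hyp}
 H_{7/8}:\qquad
 \text{no Dirichlet $L$-function has a zero with real part above }7/8.
\end{equation}

\begin{theorem}\label{thm:main}
Assume \eqref{hyp}. Every sufficiently large nonsquare integer $N$ is the
sum of a square and a $P_2$. More precisely,
\[
 R_2(N)\ge\frac1{100}\,\SSS(N)\frac{\sqrt N}{\log N}.
\]
\end{theorem}

A proof of \eqref{hyp} is given in the recent preprint \cite{OAI}, and
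with it Theorem~\ref{thm:main} is unconditional. We use \eqref{hyp} only
in \eqref{eq:mertens}, and only for the character of $\Q(\sqrt N)$.
Any constant below $1$ could replace $7/8$.

The known results on Conjecture H bound the number of exceptions up to
$x$. Under \eqref{hyp} the bound of \cite{PA} is $x^{11/20+\eps}$, and
under GRH it is $x^{1/2}$ times a power of $\log x$ \cite{Mik,Suz}.
Theorem~\ref{thm:main} does not produce primes or lower these bounds.
It applies instead to each individual $N$, and it is the analogue for
Conjecture H of Chen's theorem \cite{Chen}. The problem of writing
integers as $k^2+P_2$ is raised in \cite{Fab} and \cite{OEIS}. For squares
it is essentially Goldbach's problem: $m^2=k^2+P_2$ is soluble exactly
when $2m$ is a sum of two primes or $2m-1$ is a $P_2$.

Put $K=\sqrt N$. The sequence $N-k^2$ trivially has level of distribution
$K^{1-\eps}$. Given \eqref{hyp}, Richert's sieve \cite{Ri} then yields
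three prime factors. Iwaniec \cite{Iw78} reached two prime factors for
$k^2+1$ by going beyond the trivial level, and Lemke Oliver \cite{LO}
treated other fixed quadratics. Here the discriminant is as large as the
square of the range of $k$. Grimmelt and Merikoski \cite{GM} have
bilinear estimates for $k^2+h$, with $k\asymp K$ and squarefree $h>0$,
that are nontrivial for $h<K^{2-\eps}$ but give nothing at $h=K^2$.

Fix $w\in C_c^\infty((0,1))$ with $0\le w\le1$. Let $\varrho(n)$ count the
solutions of $k^2\equiv N\pmod n$, and put
\[
 X=K\int w,\qquad
 r(n)=\sum_{k:\ n\mid N-k^2}w(k/K)-\frac{\varrho(n)}nX .
\]

\begin{theorem}\label{thm:level}
Let $\eps>0$ and let $N$ be any positive nonsquare. Suppose that
$|\alpha_m|,|\beta_d|\le1$ and that $\beta_d$ is supported on squarefree
$d$ coprime to $2N$. Then, unconditionally,
\[
 \sum_{m\le K^{1-\eps}}\ \sum_{d\le K^{1/18-\eps}}\alpha_m\beta_d\,r(md)
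 \ll_{\eps,w}K^{1-\eps/3}.
\]
\end{theorem}

The dispersion step follows \cite{Iw78} and \cite{GM}. It leads to a form
of Duke's equidistribution theorem \cite{Duke} in the level aspect. Liu,
Masri and Young \cite{LMY} treated Heegner points of prime level by
Waldspurger's formula and the bound of \cite{BH}. We use the same two
tools for closed geodesics, composite level and arbitrary discriminant,
in the adelic form of \cite{CU,MV}.

Throughout, $E=\Q(\sqrt N)$ has discriminant $\Delta$ and character
$\chi$, and $4N=\Delta s^2$. The letter $\nu$ stands for a small positive
exponent, which need not be the same in different lines. Implied
constants may depend on $\nu$, $\eps$ and the fixed smooth functions, but
not on $N$.

\section{Automorphic and sieve inputs}

Let $G=\mathrm{PGL}_2$, $[G]=G(\Q)\backslash G(\A)$ and
$a(y)=\operatorname{diag}(y,1)$. Put $\mathcal K_p=G(\Z_p)$ and
$\mathcal K_\infty=\mathrm{PO}(2)$. Each $\mathcal K_p$ has volume $1$, and
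a Haar measure on $G(\R)$ is fixed. A cuspidal representation $\pi$ of
$G$ has conductor $c(\pi)$ and Hecke eigenvalues $\lambda_\pi(n)$. Let
$\mu_\pi$ be its weight if it is holomorphic, and $1+|t_\pi|$ if it has
spectral parameter $t_\pi$. All $L$-functions are written without gamma
factors.

By Kim and Sarnak \cite{KS}, $|\lambda_\pi(n)|\le\tau(n)n^{7/64}$. Their
bound also gives, for every place $v$ and every $\mathcal K_v$-finite
vector $\ph\in\pi_v$,
\begin{equation}\label{eq:decay}
 |\langle\pi_v(a(y))\ph,\ph\rangle|\ll
 \dim\langle\mathcal K_v\ph\rangle\,\|\ph\|^2
 \max(|y|_v,|y|_v^{-1})^{-1/3},
\end{equation}
with an absolute constant; see \cite[Lemma 9.1]{Ven}.

If $c(\pi)\mid q$ and $(q,\Delta)=1$, then the two-term bound of Blomer
and Harcos \cite[Theorem 2]{BH}, valid for holomorphic and Maass forms,
gives
\begin{equation}\label{eq:BH}
 L(1/2,\pi\otimes\chi)\ll\mu_\pi^4(q\Delta)^\nu
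 \bigl(q^{1/4}\Delta^{3/8}+q^{1/2}\Delta^{1/4}\bigr).
\end{equation}
We also use the standard mean value
\begin{equation}\label{eq:mean}
 \sum_{c(\pi)\mid q}\mu_\pi^{-10}\frac{|L(1/2,\pi)|}{L(1,\Ad\pi)}
 \ll q^{1+\nu}.
\end{equation}
It follows from the approximate functional equation, Cauchy's inequality
and the spectral large sieve \cite[Theorem 2]{DI}, applied at each level
dividing $q$. For a Dirichlet character $\psi$ modulo $n$, the convexity
bound, the theorem of Burgess and the classical zero-free region with
Siegel's theorem give (see \cite[Chapters 5 and 12]{IK})
\begin{equation}\label{eq:dirichlet}
 \frac{L(1/2+it,\psi)L(1/2+it,\psi\chi)}{L(1+2it,\psi^2)}
 \ll(1+|t|)^2n^{7/16+\nu}\Delta^{3/16+\nu}.
\end{equation}

Identify the row vectors $\Z^2$ with $\OO_E$ in such a way that $(0,1)$
corresponds to $1$. Multiplication embeds $E$ in $M_2(\Q)$ and the torus
$\HH=E^\times/\Q^\times$ in $G$. Give the image of $\OO_{E,p}^\times$ in
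$\HH_p=\HH(\Q_p)$ volume $1$, and give $\HH_\infty\simeq\R^\times$ the
measure $dy/|y|$. Since $N$ is not a square,
$[\HH]=\HH(\Q)\backslash\HH(\A)$ is compact. Its volume is
$\asymp\Delta^{1/2}L(1,\chi)$ by the class number formula. Put
\[
 P(\ph)=\int_{[\HH]}\ph(h)\,dh,\qquad
 \mathcal L_\pi=\frac{|L(1/2,\pi)L(1/2,\pi\otimes\chi)|}{L(1,\Ad\pi)}.
\]
Let $S$ be a finite set of places containing $\infty$ and the primes
dividing $\Delta$. If $\ph\in\pi$ is smooth and $\mathcal K_p$-invariant
for $p\notin S$, then Waldspurger's formula \cite[Proposition 7]{Wa} (see
also \cite{II}) gives
\begin{equation}\label{eq:wald}
 |P(\ph)|^2\le C^{|S|}\Delta^{1/2}\mathcal L_\pi
 \left|\int_{\HH_S}\langle\pi(h)\ph,\ph\rangle\,dh\right|
\end{equation}
with an absolute $C$. The factor $C^{|S|}$ absorbs the Euler factors at
$S$. The factor $\Delta^{1/2}$ arises on passing from the Tamagawa measure
to ours, and this also cancels the value $L(1,\chi)$ in the formula.

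Finally we recall the linear sieve \cite[Chapters 11 and 12]{FI}. Take a
set of primes below $Z$, and a multiplicative function $h$ with
$0\le h(p)<1$ such that, over these primes,
\begin{equation}\label{eq:dim}
 \prod_{y\le p<y'}(1-h(p))^{-1}\le\frac{\log y'}{\log y}
 \Bigl(1+\frac{C_0}{\log y}\Bigr)\qquad(2\le y<y').
\end{equation}
For $d=p_1\cdots p_n$ with $p_1>\dots>p_n$ in the set, Rosser's weight
$\lambda^+(d)$ of level $D$ equals $(-1)^n$ if
$p_1\cdots p_{j-1}p_j^3<D$ for all odd $j\le n$. It is zero in all other
cases. The weight $\lambda^-$ is defined with even $j$. The indicator of
the sifted integers lies between $1*\lambda^-$ and $1*\lambda^+$. If
$x=\log D/\log Z\ge2$, then as $D\to\infty$ with $C_0$ fixed,
\begin{equation}\label{eq:linear}
 \sum_d\lambda^+(d)h(d)\le(F(x)+o(1))\Pi,\qquad
 \sum_d\lambda^-(d)h(d)\ge(f(x)-o(1))\Pi,
\end{equation}
where $\Pi=\prod(1-h(p))$. Here $F(x)=2\e^\gamma/x$ for $0<x\le3$ and
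$f(x)=0$ for $x\le2$. Beyond these ranges $(xF)'=f(x-1)$ and
$(xf)'=F(x-1)$. Nothing in this section depends on \eqref{hyp}.

\section{Quadratic forms with prescribed roots}

Let $\QQ_N$ be the quadric of triples $x=(a,b,c)$ with $b^2-ac=N$, and
write $x(t)=at^2+2bt+c$. Let $d_1,d_2$ be squarefree and coprime to $2N$.
Define $\delta(t)=\prod_{p\mid d_1d_2}\delta_p(t)$, where
\[
 \delta_p(t)=\frac{1+\chi(p)}{p(p+1)}\quad
 \text{if }p\mid(d_1,d_2)\text{ and }p\nmid t,\qquad
 \delta_p(t)=\frac{1+\chi(p)}{p+1}\quad\text{otherwise}.
\]

\begin{lemma}\label{lem:count}
Fix a compact set $\Omega\subset\QQ_1(\R)$. There are a fixed measure
$\mu$ on $\QQ_1(\R)$ and a number $\mathfrak M\ll K^{1+\nu}$, depending only
on $N$, with the following property. Let $\phi$ be smooth and supported
in $\Omega$. Let $T\ge1$, $d_1d_2\le K$ and $t_1,t_2\in\Z$, and put
$Y=1+T/[d_1,d_2]$. Then
\begin{multline}\label{eq:count}
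 \sum_{\substack{x\in\QQ_N(\Z)\\d_1\mid x(t_1),\ d_2\mid x(t_2)}}
 \phi\Bigl(\frac{aT}K,\frac bK,\frac c{KT}\Bigr)
 =\mathfrak M\,\delta(t_1-t_2)\int\phi\,d\mu\\
 +O\Bigl(\|\phi\|_{C^9}K^{7/8+\nu}Y^{1/2}
 \bigl((d_1d_2)^{1/8}+(d_1,d_2)\bigr)\Bigr).
\end{multline}
\end{lemma}

The proof occupies this section and the next two. If $\chi(p)=-1$ for some
$p\mid d_1d_2$, the sum and the main term both vanish. We therefore
assume that all these primes split in $E$.

Identify $x$ with the matrix
$\left(\begin{smallmatrix}b&c\\-a&-b\end{smallmatrix}\right)$, whose square
is $N$. The group $G$ acts on the right by $x\cdot g=g^{-1}xg$, and the
action on $\QQ_N$ is transitive over every field of characteristic zero.
The column $(t,1)$ is an eigenvector of $x$ exactly when $x(t)=0$. Let
$x_0\in\QQ_N(\Z)$ be the image of $\sqrt N\in E$. Its stabilizer is $\HH$.

Let $g_\infty$ be the real matrix that sends the row vector $\alpha\in E$
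to the pair $(\alpha,\alpha')$ of its conjugates. Then
$|\det g_\infty|=\Delta^{1/2}$ and $x_0\cdot g_\infty=Kx_*$, where
$x_*=(0,1,0)$. The stabilizer of $x_*$ is the diagonal torus
$A=g_\infty^{-1}\HH_\infty g_\infty$. The argument of $\phi$ in
\eqref{eq:count} is $K^{-1}x\cdot a(T)$.

Call the point $(t_i:1)\in\mathbb P^1(\mathbb F_p)$ \emph{prescribed} if
$p\mid d_i$. At each $p$ there are $n_p\le2$ distinct prescribed points.
Let $U_p$ be the subgroup of $\mathcal K_p$ fixing each of them. It is
conjugate in $G(\Q_p)$ to the local group $\Gamma_0(p^{n_p})$. Put
$U=\prod U_p$ and $q=\prod p^{n_p}$. Then
\begin{equation}\label{eq:U}
 q\mid d_1d_2,\qquad \vol U\le1/q,\qquad
 2^{\omega(q)}\vol U=\delta(t_1-t_2).
\end{equation}

Fix $\kappa\in C_c^\infty(G(\R))$ with $\int_A\kappa(hg)\,dh=1$ whenever
$x_*\cdot g\in\Omega$. Put $\Psi_0(g)=\kappa(g)\phi(x_*\cdot g)$. Then
$\int\Psi_0=\int\phi\,d\mu$, where $\mu$ is the quotient measure on
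$A\backslash G(\R)=\QQ_1(\R)$. Define
\[
 \Psi=\Psi_0(\,\cdot\,a(T))\otimes\boldsymbol1_U,\qquad
 \Phi(g)=\sum_{\gamma\in G(\Q)}\Psi(g^{-1}\gamma).
\]
The function $\Phi$ on $[G]$ is smooth, compactly supported and right
$U$-invariant.

The points of $\prod_p\QQ_N(\Z_p)$ that vanish at the prescribed points
form finitely many $U$-orbits $x_0\cdot g_fU$. For one such orbit put
$g=g_\infty g_f$, and write $\ph^g(h)=\ph(hg)$. Unfolding gives
\begin{align*}
 P(\Phi^g)&=\sum_{\gamma\in\HH(\Q)\backslash G(\Q)}
 \int_{\HH(\A)}\Psi(g^{-1}h^{-1}\gamma)\,dh\\
 &=\vol\bigl(\HH(\A_f)\cap g_fUg_f^{-1}\bigr)
 \sum_{x\in\QQ_N(\Q)\cap x_0\cdot g_fU}\phi\bigl(K^{-1}x\cdot a(T)\bigr).
\end{align*}
Hence the left side of \eqref{eq:count} equals $\mathcal P(\Phi)$, where
\begin{equation}\label{eq:functional}
 \mathcal P(\ph)=\sum_{\text{orbits}}
 \frac{P(\ph^g)}{\vol\bigl(\HH(\A_f)\cap g_fUg_f^{-1}\bigr)}.
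\end{equation}

Let $\Sob_j$ denote the sum of the $L^2$-norms of the right derivatives of
order at most $j$, taken with respect to a fixed basis of the Lie algebra
of $G(\R)$. We claim that
\begin{equation}\label{eq:sobolev}
 \Sob_j(\Phi)\ll_j\|\phi\|_{C^j}(Y\vol U)^{1/2}.
\end{equation}
A right derivative of $\Phi$ has the same form as $\Phi$, with a left
derivative in place of $\Psi_0$. It is therefore enough to take $j=0$.
By unfolding,
\[
 \|\Phi\|^2\ll\|\phi\|_\infty^2\,\vol U\cdot
 \#\bigl(G(\Q)\cap(\supp\Psi)^{-1}\supp\Psi\bigr).
\]
An element counted here is a matrix $(\gamma_{ij})\in\mathrm{GL}_2(\Z)$
with $\gamma_{11},\gamma_{21},\gamma_{22}\ll1$ and $\gamma_{12}\ll T$. It
fixes $(t_i:1)$ modulo $d_i$ for $i=1,2$. The three bounded entries
therefore determine $\gamma_{12}$ modulo $[d_1,d_2]$. This leaves $O(Y)$
matrices and proves \eqref{eq:sobolev}.

\section{The local orbits, including square factors of $N$}

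\begin{lemma}\label{lem:orbits}
There is a set $\mathcal G$ of $2^{\omega(q)}$ elements
$g=g_\infty\prod_{p\mid q}g_p$, with $g_p\in\mathcal K_p$, such that the
following holds. If $\ph$ is $U$-invariant and has normalized Hecke
eigenvalues $\lambda(n)$ for $n\mid s$, then
\begin{equation}\label{eq:orbits}
 \mathcal P(\ph)=\Lambda(s)\sum_{g\in\mathcal G}P(\ph^g),\qquad
 \Lambda(s)=\sum_{n\mid s}\mu(n)\chi(n)\sqrt{s/n}\;\lambda(s/n).
\end{equation}
\end{lemma}

\begin{proof}
First let $p\nmid q$. The matrix $x_0\cdot g_p$ is integral exactly when
the lattice $g_p\Z_p^2$ is stable under
$\Z_p[\sqrt N]=\Z_p+s\OO_{E,p}$. Say that a vertex of the Bruhat--Tits
tree has type $i$ if its multiplier ring in $E_p$ is
$\Z_p+p^i\OO_{E,p}$. The vertices of type $i$ form one $\HH_p$-orbit, and
the standard lattice has type $0$. So the local orbits in
\eqref{eq:functional} correspond to the types $0\le i\le v_p(s)$. The
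stabilizer of a vertex of type $i$ has volume $1/m_i$, where $m_0=1$ and
$m_i=p^{i-1}(p-\chi(p))$ for $i\ge1$.

If $p\nmid s$, only $g_p=1$ occurs. Suppose that $p\mid s$. A vertex of
type $0$ has $1+\chi(p)$ neighbours of type $0$ and $p-\chi(p)$ of type
$1$. A vertex of type $i\ge1$ has one neighbour of type $i-1$ and $p$ of
type $i+1$. With the other components of $g$ fixed, $P(\ph^g)$ depends
only on the type of $g_p\Z_p^2$; call its value $u_i$. The Hecke relation
reads
\[
 (1+\chi(p))u_0+(p-\chi(p))u_1=\sqrt p\,\lambda(p)u_0,\qquad
 u_{i-1}+pu_{i+1}=\sqrt p\,\lambda(p)u_i\quad(i\ge1).
\]
In terms of formal power series this is
\[
 \sum_{j\ge0}y^j\sum_{i\le j}m_iu_i
 =u_0\,\frac{1-\chi(p)y}{1-\sqrt p\,\lambda(p)y+py^2}.
\]
The coefficient with $j=v_p(s)$ is $u_0$ times the $p$-factor of
$\Lambda(s)$.

Now let $p\mid q$. Then $p\nmid s$, so $\QQ_N(\Z_p)$ is a single
$\mathcal K_p$-orbit. Each of its points has two eigenlines, with
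eigenvalues $\pm\sqrt N$, which are distinct modulo $p$. Our condition
says that every prescribed point is the reduction of one of these lines.
The eigenvalue attached to the first prescribed point divides the
solutions into two $U_p$-orbits. In both cases the maximal compact
subgroup of $g_p^{-1}\HH_pg_p$ fixes the eigenlines and so lies in $U_p$.
The local volume in \eqref{eq:functional} is therefore $1$.
\end{proof}

\section{The cuspidal and continuous spectra}

We use the spectral decomposition of \cite{GJ}, which converges locally
uniformly for $\Phi$. Since $\det U$ contains all local units, the only
one-dimensional constituent is the constant. Thus
\begin{equation}\label{eq:spectral}
 \Phi=\frac{\vol U\int\phi\,d\mu}{\vol[G]}+\sum_{c(\pi)\mid q}\Phi_\pi
 +\sum_\psi\int_\R\mathrm{Eis}(\xi_{\psi,t})\,dt .
\end{equation}
Here $\psi$ runs over primitive Dirichlet characters, and $\xi_{\psi,t}$
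is a $U$-invariant vector in the representation induced from
$\psi|\cdot|^{it}$. It vanishes unless the square of the conductor of
$\psi$ divides $q$. Hence that conductor divides $(d_1,d_2)$. Norms of
induced vectors are taken with respect to the probability measure on
$\mathcal K=\prod_v\mathcal K_v$, and Plancherel's formula gives
$\sum_\psi\int\|\xi_{\psi,t}\|^2dt\ll\|\Phi\|^2$.

In the next two lemmas $g\in\mathcal G$, and $S$ consists of $\infty$ and
the primes dividing $q\Delta$. Note that $C^{|S|}\ll K^\nu$ for every
fixed $C$.

\begin{lemma}\label{lem:cusp}
If $\ph\in\pi$ is smooth and $U$-invariant, then
$P(\ph^g)\ll K^\nu\Delta^{1/4}\mathcal L_\pi^{1/2}\Sob_1(\ph)$.
\end{lemma}

\begin{proof}
Decompose $\ph=\sum\ph_n$ into weight vectors for $\mathrm{SO}(2)$. Then
$\sum\|\ph_n\|\ll\Sob_1(\ph)$. So it is enough to prove the bound for a
weight vector, with $\|\ph\|$ in place of $\Sob_1(\ph)$.

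Apply \eqref{eq:wald} to $\ph^g$. The integral there is the value at $\ph$
of the tensor product, over $v\in S$, of the Hermitian forms
\[
 I_v(\ph_v)=\int_{\HH_v}
 \langle\pi_v(g_v^{-1}hg_v)\ph_v,\ph_v\rangle\,dh .
\]
We show that each has norm $O(1)$ on the space in question, which is a
weight space for $v=\infty$ and $\pi_p^{U_p}$ for $v=p$.

At infinity the torus $g_\infty^{-1}\HH_\infty g_\infty$ is diagonal, and
\eqref{eq:decay} applies with dimension at most $2$. If $p\mid\Delta$,
then $\HH_p$ is compact and has volume $2$. If $p\mid q$, the torus
$g_p^{-1}\HH_pg_p$ is $\mathcal K_p$-conjugate to the diagonal torus, and
the dimension in \eqref{eq:decay} is at most $p(p+1)$. Combining
\eqref{eq:decay} with unitarity gives
\[
 |I_p(\ph_p)|\ll\|\ph_p\|^2\sum_{n\in\Z}\min\bigl(1,p^{2-|n|/3}\bigr)
 \ll\|\ph_p\|^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:eis}
If $\xi$ is a smooth $U$-invariant vector induced from
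$\psi|\cdot|^{it}$, then
\[
 P(\mathrm{Eis}(\xi)^g)\ll
 K^\nu(1+|t|)^2(d_1,d_2)^{7/16}\Delta^{7/16}(\vol U)^{-1/2}\Sob_1(\xi).
\]
\end{lemma}

\begin{proof}
The group $\HH(\Q)$ acts simply transitively on $\mathbb P^1(\Q)$. Where
the Eisenstein series converges, the period therefore unfolds to
$\int_{\HH(\A)}\xi(hg)\,dh$.

Put $\hgt_v(g)=|\det g|_v/\|(0,1)g\|_v^2$. For $p\notin S$ let
$y=\psi(p)p^{-1/2-it}$. If $p$ splits, the local integral is
$\sum_{n\in\Z}y^{|n|}$, and if $p$ is inert it is $1$. In both cases it
equals $(1-y^2)(1-y)^{-1}(1-\chi(p)y)^{-1}$. By analytic continuation,
\[
 P(\mathrm{Eis}(\xi)^g)=
 \frac{L^S(1/2+it,\psi)L^S(1/2+it,\psi\chi)}{L^S(1+2it,\psi^2)}
 \int_{\HH_S}\xi(hg)\,dh .
\]
The integrand is at most
$\sup_{\mathcal K}|\xi|\prod_{v\in S}\hgt_v(hg_v)^{1/2}$ in absolute
value. By $U$-invariance and Sobolev's inequality on the circle,
$\sup_{\mathcal K}|\xi|\ll(\vol U)^{-1/2}\Sob_1(\xi)$.

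The integral of $\hgt_p^{1/2}$ is $\sum_np^{-|n|/2}\ll1$ for $p\mid q$, and
it is at most $2$ for $p\mid\Delta$. At infinity,
\[
 \hgt_\infty(\alpha g_\infty)
 =\Delta^{1/2}\frac{|\alpha\alpha'|}{\alpha^2+\alpha'^2},
\]
so the integral of its square root is $O(\Delta^{1/4})$. Now apply
\eqref{eq:dirichlet}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Apply $\mathcal P$ to \eqref{eq:spectral} and use Lemma~\ref{lem:orbits}.
The constant function has $\lambda(n)=\sigma_1(n)/\sqrt n$. By
\eqref{eq:U} it gives the main term, with
\[
 \mathfrak M=\frac{\vol[\HH]}{\vol[G]}
 \sum_{n\mid s}\mu(n)\chi(n)\sigma_1(s/n)\ll K^{1+\nu}.
\]
For every other constituent, $\Lambda(s)\ll s^{39/64+\nu}$.

The Casimir operator acts on $\pi$ by a scalar of size $\asymp\mu_\pi^2$
when $\mu_\pi$ is large. Hence
$\sum_\pi\mu_\pi^{14}\Sob_1(\Phi_\pi)^2\ll\Sob_9(\Phi)^2$. By
Lemma~\ref{lem:cusp} and Cauchy's inequality, the cusp forms contribute
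\[
 \ll K^\nu s^{39/64}\Delta^{1/4}
 \Bigl(\sum_{c(\pi)\mid q}\mu_\pi^{-14}\mathcal L_\pi\Bigr)^{1/2}\Sob_9(\Phi).
\]
Insert \eqref{eq:BH}, \eqref{eq:mean} and \eqref{eq:sobolev}. The factor
$q$ from \eqref{eq:mean} is cancelled by $\vol U\le1/q$, and we obtain
\[
 \ll\|\phi\|_{C^9}K^\nu Y^{1/2}s^{39/64}
 \bigl(q^{1/8}\Delta^{7/16}+q^{1/4}\Delta^{3/8}\bigr)
 \ll\|\phi\|_{C^9}K^{7/8+\nu}Y^{1/2}q^{1/8}.
\]
The last step uses $s\Delta^{1/2}=2K$, $39/64<3/4$ and $q\le K$.

There are at most $(d_1,d_2)$ characters $\psi$. In the same way,
Lemma~\ref{lem:eis}, Cauchy's inequality and Plancherel's formula bound
the continuous part by
\[
 \ll K^\nu s^{39/64}\Delta^{7/16}(d_1,d_2)^{15/16}
 (\vol U)^{-1/2}\Sob_9(\Phi)
 \ll\|\phi\|_{C^9}K^{7/8+\nu}Y^{1/2}(d_1,d_2).\qedhere
\]
\end{proof}

\section{Dispersion and the exponent calculation}

\begin{proof}[Proof of Theorem~\ref{thm:level}]
Let $B$ be the part of the sum with $M<m\le2M$ and $D<d\le2D$. Put
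$T=K/M\ge K^\eps$. If $MD\le K^{1-\nu}$, Poisson summation shows that $B$
is negligible. We may therefore assume that $T\le DK^\nu$.

The integers act freely on the $x\in\QQ_N(\Z)$ with $a>0$, by translation
of the variable in $x(t)$. The classes $[x]$ with $a=m$ correspond to the
roots $b$ of $b^2\equiv N\pmod m$. Since $m\,x(t)=(b+mt)^2-N$, the
condition $md\mid N-k^2$ for $k=b+mt$ means that $d\mid x(t)$. In
particular,
\[
 \varrho(md)=\sum_{[x]:\,a=m}\ \sum_{j\bmod d}\boldsymbol1_{d\mid x(j)}.
\]
Poisson summation also gives $\sum_tw((b+mt)/K)=X/m+O(K^{-100})$. Hence
$r(md)=\sum_{[x]:\,a=m}E_d(x)+O(K^{-10})$, where
\[
 E_d(x)=\sum_{t\in\Z}w\Bigl(\frac{b+at}K\Bigr)
 \Bigl(\boldsymbol1_{d\mid x(t)}
 -\frac1d\sum_{j\bmod d}\boldsymbol1_{d\mid x(j)}\Bigr).
\]

The number of classes with $a\le2M$ is at most
$\sum_{0\le k<2M}\tau(|N-k^2|)\ll MK^\nu$. Fix a nonnegative
$w_0\in C_c^\infty((1/2,3))$ with $w_0=1$ on $[1,2]$. Cauchy's inequality
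over the classes gives
\begin{equation}\label{eq:cauchy}
 |B|^2\ll1+MK^\nu\sum_{d_1,d_2}|\mathcal D(d_1,d_2)|,\qquad
 \mathcal D(d_1,d_2)=\sum_{[x]}w_0(a/M)E_{d_1}(x)E_{d_2}(x).
\end{equation}
Here $d_1,d_2\in(D,2D]$ are squarefree and coprime to $2N$.

For real $y$ define a function on $\QQ_1(\R)$ by
$\phi_y(a,b,c)=w_0(a)w(b)w(b+ya)$. These functions have a common compact
support and bounded derivatives, and they vanish for $|y|\ge2$. Let
$\mathcal N_t(t_1,t_2)$ be the left side of \eqref{eq:count} with
$\phi=\phi_{t/T}$. Use the summation variable in $E_{d_1}$ to unfold the
sum over classes. This gives
\[
 \mathcal D=\sum_{|t|<2T}\frac1{d_1d_2}
 \sum_{\substack{j_1\bmod d_1\\j_2\bmod d_2}}
 \bigl(\mathcal N_t(0,t)-\mathcal N_t(j_1,t)
 -\mathcal N_t(0,j_2)+\mathcal N_t(j_1,j_2)\bigr).
\]

Apply Lemma~\ref{lem:count} to the four terms. We have $Y\ll K^\nu$,
because $T\le DK^\nu$. The even function $\delta$ has period $(d_1,d_2)$;
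let $\bar\delta$ be its mean value. The main terms add up to
\begin{equation}\label{eq:disp-main}
 \mathfrak M\sum_tI(t/T)\bigl(\delta(t)-\bar\delta\bigr),\qquad
 I(y)=\int\phi_y\,d\mu .
\end{equation}
Since $I$ has bounded variation, the sum of $I(t/T)$ over any residue
class modulo $(d_1,d_2)$ is $T(d_1,d_2)^{-1}\int I+O(1)$. The leading
terms cancel in \eqref{eq:disp-main}, which is therefore
\[
 \ll\mathfrak M\sum_{t\bmod(d_1,d_2)}\delta(t)
 \ll\frac{K^{1+\nu}}{[d_1,d_2]}.
\]
Summed over $d_1,d_2$, this is $O(K^{1+\nu})$. The error terms of
Lemma~\ref{lem:count} sum to $O(TD^{9/4}K^{7/8+\nu})$. As $MT=K$,
\eqref{eq:cauchy} becomes
\[
 |B|\ll K^\nu\bigl((MK)^{1/2}+D^{9/8}K^{15/16}\bigr).
\]
For $M\le K^{1-\eps}$ and $D\le K^{1/18-\eps}$ this is
$O(K^{1-\eps/2+\nu})$. There are $O(\log^2K)$ blocks, and the theorem
follows.
\end{proof}

\section{The linear sieve at level $19/18$}

From now on we assume \eqref{hyp}. Put
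\[
 \theta=\frac{19}{18},\qquad z=\frac\theta6,\qquad
 V(y)=\prod_{p<y}\Bigl(1-\frac{\varrho(p)}p\Bigr),\qquad
 \mathcal X=2\e^\gamma XV(K).
\]
We have $\varrho(2)=1$, and $\varrho(p)=1+(N/p)$ for odd $p$. In
particular $\mathcal X\gg K/\log^2K$. The explicit formula and \eqref{hyp}
give $\sum_{p\le y}\chi(p)\log p\ll y^{7/8}\log^2(Ny)$. Hence, for fixed
$\eta>0$ and $K^\eta\le y<y'$,
\begin{equation}\label{eq:mertens}
 \sum_{y\le p<y'}\frac{\varrho(p)}p
 =\log\frac{\log y'}{\log y}+O_\eta\Bigl(\frac1{\log y}\Bigr).
\end{equation}
It follows that $V(K^t)\sim\e^{-\gamma}\SSS(N)/(t\log K)$, uniformly for
$t\ge\eta$. Thus
\begin{equation}\label{eq:X}
 \mathcal X\sim4\,\SSS(N)\frac{\sqrt N}{\log N}\int w .
\end{equation}

Let $S(e,t)$ be the sum of $w(k/K)$ over those $k$ for which $N-k^2$ is
divisible by $e$ and has no prime factor below $K^t$. Write
\[
 \sigma^+(y,t)=\frac{F(y/t)}{2\e^\gamma t},\qquad
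 \sigma^-(y,t)=\frac{f(y/t)}{2\e^\gamma t}.
\]

\begin{lemma}\label{lem:sieve}
Fix $\eps>0$. Let $e$ run over a set of squarefree integers not exceeding
$K^{1-\eps}$. For each $e$ let $0\le c_e\le1$ and $z\le t_e\le1$, and
suppose that $e$ has no prime factor below $K^{t_e}$. Then, for either
sign and uniformly in these data,
\[
 \pm\sum_ec_eS(e,t_e)\le\mathcal X\Bigl(\pm\sum_ec_e\frac{\varrho(e)}e
 \sigma^\pm(\theta-\log_Ke,\,t_e)+o(1)\Bigr).
\]
\end{lemma}

\begin{proof}
Let $\eta>0$ be small in terms of $\eps$, and put $z_0=K^{\eta^2}$. We
sift the primes below $z_0$ separately, because \eqref{eq:dim} need not
hold uniformly in $N$ in that range. Since $\varrho(p)/p\le\min(2/p,2/3)$,
the fundamental lemma \cite[Lemma 6.3]{IK} gives upper and lower bound
weights $\lambda_0^\pm$ of level $K^\eta$ for these primes. They are
bounded by $1$ and satisfy
\[
 \sum_n\lambda_0^\pm(n)\frac{\varrho(n)}n
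 =V(z_0)\bigl(1+O(\e^{-1/\eta})\bigr).
\]

There are $O_\eta(1)$ primes $p\ge z_0$ dividing $N$, and such a prime
divides $N-k^2$ only if it divides $k$. We leave them out of the sieve,
at a cost of $O_\eta(K/z_0)$. For the other primes in $[z_0,K^{t_e})$ take
Rosser's weights $\lambda_e^\pm$ of level $D_e=K^{\theta-4\eta}/e$. If
$K^{2t_e}>D_e$, replace $\lambda_e^-$ by zero. Put
$\vartheta_0^\pm=1*\lambda_0^\pm$ and $\vartheta_e^\pm=1*\lambda_e^\pm$.
The indicator of the sifted integers lies between
\[
 \vartheta_0^+\vartheta_e^--(\vartheta_0^+-\vartheta_0^-)\vartheta_e^+
 \qquad\text{and}\qquad\vartheta_0^+\vartheta_e^+ .
\]

By \eqref{eq:mertens}, the condition \eqref{eq:dim} holds for the primes
above $z_0$, so \eqref{eq:linear} evaluates the main terms. If
$K^{3t_e}>D_e$, only primes below $D_e^{1/3}$ occur in $\lambda_e^+$. In
that case we use \eqref{eq:linear} with $Z=D_e^{1/3}$, which gives the
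same expression because $xF(x)$ is constant on $(0,3]$. Since
$\sum_e\varrho(e)/e\ll1$, we obtain the stated main terms with an error
$(O(\eta)+o(1))\mathcal X$.

It remains to bound sums of the form
\begin{equation}\label{eq:remainder}
 \sum_ec_e\sum_n\lambda_0^\pm(n)\sum_d\lambda_e^\pm(d)\,r(end).
\end{equation}
We factor $d$ as Iwaniec does in \cite{Iw80}. In the support of
$\lambda_e^\pm$ we have $d=p_1\cdots p_h$ with $h\le2\eta^{-2}$, and
$p_1\cdots p_{j-1}p_j^2\le D_e$ for every $j$. Write $D_e=D'D''$, where
\[
 D'=K^{1-2\eta}/e,\qquad D''=K^{1/18-2\eta}.
\]
Start with $d'=d''=1$ and take the primes in order. Put $p_j$ into $d'$ if
$d'p_j\le D'$, and into $d''$ otherwise. At each step
$(d'p_j)(d''p_j)\le D'D''$, so we keep $d'\le D'$ and $d''\le D''$.

Fix $h$ and the set of indices that go into $d''$; there are $O_\eta(1)$
choices. Regard $e$, $n$ and the primes of $d'$ as one group of
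variables, and the primes of $d''$ as the other. The latter are
automatically below $K^{t_e}$, since $1/18<z$. The two groups are linked
only by the ordering of the primes, Rosser's inequalities and the rule
just described. These are $O_\eta(1)$ conditions, each of which can be
written as $x<y$ or $x\ge y$. Here $y$ and $x$ are integers of size
$K^{O(1)}$ determined by the first and the second group, respectively.
The indicator of such a condition equals
$\int_0^1\hat u(\alpha)\e^{2\pi i\alpha(x-y)}d\alpha$, where $u$ is the
indicator of an interval and $\int|\hat u|\ll\log K$.

Thus, at the cost of a factor $(\log K)^{O_\eta(1)}$, the sum
\eqref{eq:remainder} reduces to bilinear forms in $m=end'\le K^{1-\eta}$
and $d''\le K^{1/18-2\eta}$. Their coefficients are $O_\eta(1)$, and
$d''$ is squarefree and coprime to $2N$. By Theorem~\ref{thm:level},
\eqref{eq:remainder} is $O_\eta(K^{1-\eta/4})=o(\mathcal X)$. Finally let
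$\eta\to0$.
\end{proof}

\section{The weights}

Let $n\le K^2$ have no prime factor below $K^z$. Write its distinct prime
factors as $K^{u_1}<\dots<K^{u_h}$, and define
\begin{multline}\label{eq:weight}
 W(n)=1-\sum_i(1-u_i)_+
 +\sum_{\substack{j\ge2\\u_1+u_j\le2\theta/3}}(1-u_1-u_j)\\
 +\frac{u_1}5\,\#\{2\le i<j:\ u_i+u_j\le2\theta/3\}.
\end{multline}
Put $W(n)=0$ if $n$ has a prime factor below $K^z$. The first two terms
are Richert's weights \cite{Ri}, and the third is a form of Iwaniec's
refinement \cite{Iw78}. The fourth recovers part of the loss on integers
with many prime factors. Greaves \cite{Gr} exploits that loss more fully,
but \eqref{eq:weight} is enough here and can be evaluated by hand.

\begin{lemma}\label{lem:weight}
We have $W(n)\le1$, and $W(n)\le0$ if $n$ has at least three distinct
prime factors.
\end{lemma}
\begin{proof}
Let $J$ be the number of $j\ge2$ with $u_1+u_j\le2\theta/3$. Both indices
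of a pair counted in the last term of \eqref{eq:weight} are of this kind.

If $J=0$, then $W(n)=1-\sum(1-u_i)_+\le1$. If also $h\ge3$, then
$W(n)\le u_1+u_2+u_3-2\le0$. If $J\ge1$, then
\[
 W(n)\le u_1-Ju_1+\frac{u_1}5\binom J2=\frac{u_1}{10}(J-1)(J-10).
\]
Since $h\le2/z<12$, we have $J\le10$, and so $W(n)\le0$.
\end{proof}

We next express the weighted count by sifting functions. Write $p=K^u$
and $p'=K^v$, and let $\mathcal R$ be the region $z\le u<v$,
$u+v\le2\theta/3$. In the last term of \eqref{eq:weight}, add the pairs
with $i=1$, and subtract them again in the third term. For a pair with
smaller member $K^u$, use
$u_1=z+\int_z^u\boldsymbol1_{u_1\ge t}\,dt$. This gives the identity
\begin{multline}\label{eq:identity}
 \sum_kw(k/K)W(N-k^2)=S(1,z)-\sum_{z\le u<1}(1-u)S(p,z)\\
 +\sum_{(u,v)\in\mathcal R}\Bigl\{\bigl(1-\tfrac65u-v\bigr)S(pp',u)
 +\frac z5S(pp',z)+\frac15\int_z^uS(pp',t)\,dt\Bigr\}.
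\end{multline}
The coefficients in the second line are positive, because
$\frac65u+v\le\frac{11}{10}\cdot\frac{2\theta}3<1$.

At most two primes above $K^{1-\eps}$ divide $N-k^2$. So the terms with
$u>1-\eps$ in the first sum contribute at most $2\eps S(1,z)$. Apply
Lemma~\ref{lem:sieve} to the other terms, and use \eqref{eq:mertens} to
replace the sums over primes by integrals. We obtain
\begin{equation}\label{eq:lower}
 \sum_kw(k/K)W(N-k^2)\ge\bigl(\mathcal W-O(\eps)-o(1)\bigr)\mathcal X,
\end{equation}
where the constant in $O(\eps)$ is absolute and, with $y=\theta-u-v$,
\begin{multline}\label{eq:W}
 \mathcal W=\sigma^-(\theta,z)
 -\int_z^1(1-u)\sigma^+(\theta-u,z)\frac{du}u\\
 +\iint_{\mathcal R}\Bigl\{\bigl(1-\tfrac65u-v\bigr)\sigma^-(y,u)
 +\frac z5\sigma^-(y,z)+\frac15\int_z^u\sigma^-(y,t)\,dt\Bigr\}
 \frac{du\,dv}{uv}.
\end{multline}

\section{The main term and its positivity}

\begin{lemma}\label{lem:positive}
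We have $\theta\mathcal W>0.0027$.
\end{lemma}
\begin{proof}
For $n\ge2$ put
\[
 J_n(y,t)=\int_{\substack{t<u_1<\dots<u_n\\u_1+\dots+u_n=y}}
 \frac{du_1\cdots du_{n-1}}{u_1\cdots u_n}.
\]
Then $J_2(y,t)=y^{-1}\log(y/t-1)$ for $y\ge2t$, and
$\partial_tJ_n(y,t)=-t^{-1}J_{n-1}(y-t,t)$ for $n\ge3$. The equations for
$F$ and $f$ say that
$\partial_t\sigma^\pm(y,t)=-t^{-1}\sigma^\mp(y-t,t)$ beyond the initial
ranges. Consequently
\[
 \sigma^+(y,t)=\frac1y+J_3(y,t)\quad(y\le5t),\qquad
 \sigma^-(y,t)=J_2(y,t)+J_4(y,t)\quad(y\le6t).
\]
These formulas cover all terms of \eqref{eq:W}. In its second line
$y\le4z$, so only $J_2$ occurs there.

Let $\mathcal W_2$ collect the term $J_2(\theta,z)$ and the term
$1/(\theta-u)$ of $\sigma^+$. Since
\[
 \frac{\theta(1-u)}{u(\theta-u)}=\frac1u-\frac{\theta-1}{\theta-u},
\]
we find
\begin{align*}
 \theta\mathcal W_2
 &=\log5-\log\frac1z+(\theta-1)\log\frac{\theta-z}{\theta-1}\\
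 &=\frac1{18}\Bigl(\log18-19\log\frac{108}{95}\Bigr)>0.02519 .
\end{align*}

Every remaining term is an integral over the quadruples
$z<u_1<\dots<u_4$ with sum $\theta$, against the measure
$du_1du_2du_3/(u_1u_2u_3u_4)$. For such a quadruple each $u_i$ is below
$1$, and each of the six pairs lies in $\mathcal R$. The term
$\sigma^-(y,u)$ selects the three pairs containing $u_1$. The last two
terms of \eqref{eq:W} give $u_1/5$ for each pair. So the total integrand
is
\[
 1-\sum_{i=1}^4(1-u_i)+\sum_{j=2}^4\bigl(1-\tfrac65u_1-u_j\bigr)
 +\tfrac65u_1=-\tfrac75u_1 .
\]
After the substitution $u_i=\theta x_i$ we get
\[
 \theta(\mathcal W-\mathcal W_2)
 =-\frac{7\theta}5\int_\Sigma\frac{dx_1\,dx_2\,dx_3}{x_2x_3x_4},
\]
where $\Sigma$ is the simplex $1/6\le x_1\le\dots\le x_4$,
$x_1+\dots+x_4=1$. Its volume is $(1/3)^3/(3!\,4!)=1/3888$, and its
vertices are
\[
 \tfrac16(1,1,1,3),\qquad\tfrac16(1,1,2,2),\qquad
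 \tfrac1{18}(3,5,5,5),\qquad\tfrac14(1,1,1,1).
\]
The integrand takes the values $72$, $54$, $46.656$ and $64$ at these
points. It is convex, so its mean over $\Sigma$ is at most the mean of
these values, which is $59.164$. Therefore
\[
 \theta(\mathcal W_2-\mathcal W)
 \le\frac75\cdot\frac{19}{18}\cdot\frac{59.164}{3888}<0.02249 .\qedhere
\]
\end{proof}

\section{Completion of the lower bound}

By Lemma~\ref{lem:weight}, the left side of \eqref{eq:lower} is at most
the number of $0<k<K$ for which $N-k^2$ has at most two distinct prime
factors, none of them below $K^z$. Such a value is a $P_2$ unless it is
divisible by $p^2$ for some prime $p\ge K^z$.

We count the $k$ for which this happens. The primes $p\mid N$ account for
$O(K^{1-z})$ values, since then $p\mid k$. The primes $p\le K^{2/3}$ not
dividing $N$ account for at most
\[
 \sum_{K^z\le p\le K^{2/3}}2\Bigl(\frac K{p^2}+1\Bigr)\ll K^{1-z}
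\]
values. If $p>K^{2/3}$, then $N=k^2+cp^2$ with $1\le c<K^{2/3}$. For each
$c$ this equation has $O(\tau(N))$ solutions, because $k+p\sqrt{-c}$ is an
integer of norm $N$ in an imaginary quadratic field. In all,
$O(K^{1-z})=o(\mathcal X)$ values of $k$ are lost.

Choose $w$ with $\int w\ge1-\eps$. Then \eqref{eq:X} and \eqref{eq:lower}
give
\[
 R_2(N)\ge\bigl(4\mathcal W-O(\eps)-o(1)\bigr)\,
 \SSS(N)\frac{\sqrt N}{\log N}.
\]
By Lemma~\ref{lem:positive}, $4\mathcal W>0.0102$. Taking $\eps$ small
and $N$ large proves Theorem~\ref{thm:main}. \qed

\begin{remark}
The exponent $1/18$ comes from the first term of \eqref{eq:BH}, through
the condition $D^{9/8}K^{15/16}<K$. The assumption that $N$ is not a
square is essential in two places. It makes $[\HH]$ compact, and it makes
$\chi$ nonprincipal, so that the sieve has dimension one. We have not
tried to optimize the constants $19/18$ and $1/100$.
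\end{remark}

\section{AI-use declaration}

This paper was produced by an AI system. Its proofs have not been
refereed or checked by a proof assistant.

\end{document}
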